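# Moduli spaces for Θ-strata without flat inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modin constructed locally projective relative moduli spaces for Θ-strata whose inertia relative to the centre is flat. We show that, for Noetherian stacks, flatness can be achieved by one blow-up, in any characteristic and with arbitrary generic stabilizers. The blow-up preserves the non-split part of an intrinsic stable locus. This locus is dense when the stratum is reduced, and no flattening sequence of blow-ups can preserve a point outside it. We deduce a Û-theorem over any Noetherian ring with no hypothesis on stabilizers, including finite generation of invariants.

## 1. Introduction

### 1.1. Setting and known results

Let $\mathcal X$ be an algebraic stack locally of finite type over a Noetherian scheme, with quasi-compact separated diagonal and affine stabilizers. Put $\Theta=[\mathbb A^1/\mathbb G_m]$, $\operatorname{Filt}(\mathcal X)=\operatorname{Map}(\Theta,\mathcal X)$ and $\operatorname{Grad}(\mathcal X)=\operatorname{Map}(B\mathbb G_m,\mathcal X)$. For a quasi-compact locally closed substack $\mathcal Z\subset\operatorname{Grad}(\mathcal X)$, consider
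$$\pi:\mathcal S=\operatorname{Filt}(\mathcal X)\times_{\operatorname{Grad}(\mathcal X)}\mathcal Z\longrightarrow\mathcal Z .$$
Every quasi-compact Θ-stratum has this form. Let $\mathcal I\to\mathcal S$ be the relative inertia of $\pi$. Let $\mathcal Z^{\rm rig}$ be the rigidification of $\mathcal Z$ by the image of its canonical cocharacter $\lambda$ [M, Theorem A(1)].

The basic example comes from a graded unipotent group $\hat U=U\rtimes\mathbb G_m$ acting on a projective variety $X$, with open Białynicki-Birula stratum $X_{\min}\to Z_{\min}$. Then $\mathcal S=[X_{\min}/\hat U]$, and $\mathcal I$ is the family of $U$-stabilizers.

The best previous results that I know are the following.

* **Flat inertia.** Modin [M, Theorem A] assumes that $\mathcal I$ is flat. He proves that the rigidification of $\mathcal S$ by $\mathcal I$ is affine over $\mathcal Z$, and that its non-split part has a tame relative moduli space, smooth-locally projective over $\mathcal Z^{\rm rig}$. This extends the Û-theorem of Bérczi, Doran, Hawes and Kirwan [BDHK1]. Hamilton–Hoskins–Jackson [HHJ] construct relative quotients, and Cooper–Modin [CM, Theorem 1.1] construct absolute moduli spaces when $\mathcal Z$ has a good moduli space. Their hypotheses still include or imply flatness of $\mathcal I$.
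* **Blow-ups under a stabilizer hypothesis.** Over an algebraically closed field of characteristic zero, Qiao [Q] achieves flatness for $\hat U$-actions by one blow-up. For varieties, his hypothesis is that each group in the weight filtration of $U$ attains its generic stabilizer dimension on $Z_{\min}$. See also Hoskins–Jackson [HJ, §2].
* **The general case.** A blow-up procedure in characteristic zero was proposed in [BDHK2]. Cooper and Modin report that its proof has a gap, so that it is not guaranteed to work in the claimed generality [CM, footnote 5]. They also mention forthcoming work of Rydh on reduction of stabilizers for non-reductive good moduli spaces, which I have not seen. No moduli space is assumed to exist here.

### 1.2. Definitions

The objects below are constructed in §§2–4.

The cocharacter $\lambda$ grades every quasi-coherent sheaf on $\mathcal Z$. We choose signs so that $\mathcal C:=\pi_*\mathcal O_{\mathcal S}=\bigoplus_{d\ge0}\mathcal C_d$. Each $\mathcal C_d$ is coherent, but $\mathcal C$ is not assumed finitely generated. A sheaf $\mathcal E$ on $\mathcal S$ has *order $\ge d$* if $(\pi_*\mathcal E)_j=0$ for all $j<d$.

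**Stable points.** Write $\mathcal I=\operatorname{Spec}_{\mathcal S}\Sigma$. Let $F_n\Sigma$ be the smallest quasi-coherent submodule such that $\Sigma/F_n\Sigma$ has order $\ge n+1$. Consider the largest open substack of $\operatorname{Spec}_{\mathcal Z}\mathcal C$ over which

* $\mathcal S\to\operatorname{Spec}_{\mathcal Z}\mathcal C$ is a gerbe, and
* $\operatorname{gr}_F\Sigma$ is flat over $\mathcal S$.

Its preimage is the *stable locus* $\mathcal S^{\rm st}$. Let $\mathfrak s\subset\mathcal C$ be the radical ideal of its complement. Let $\mathcal S^{s}\subset\mathcal S^{\rm st}$ be the open part where some section of $\mathcal C_{>0}$ does not vanish. These definitions are modelled on the locally trivial stable locus of Doran–Kirwan [DK].

**Blow-ups.** Let $W\subset\mathcal C_d$ be a coherent submodule. Write $\mathcal S_W\subset\mathcal S$ for its non-vanishing locus and $W^m\subset\mathcal C_{md}$ for its powers. Let $\mathcal J(W)$ be the largest ideal of order $\ge d$ with $(\pi_*\mathcal J(W))_d=W$.

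A nonzero ideal $\mathcal J$ has an exact order $d$ and a *leading part* $W=(\pi_*\mathcal J)_d\neq0$. Let
$$\operatorname{Bl}^+_{\mathcal J}\mathcal S\subset\operatorname{Bl}_{\mathcal J}\mathcal S$$
be the open substack where $W$ generates the exceptional ideal. It is the Białynicki-Birula stratum of minimal weight in the blow-up (Lemma 4.2). It maps to the new centre $\operatorname{Proj}_{\mathcal Z}\bigoplus_nW^n$, and the construction can be iterated.

### 1.3. Results

**Theorem 1.** *No assumption is made on $\mathcal I$.*

**(a) Stable locus.** *If $\mathcal S$ is reduced, then $\mathcal S^{\rm st}$ is dense. In general, $\mathcal S^s$ consists of the non-split filtrations in $\mathcal S^{\rm st}$, and $\mathcal S^s=\mathcal S_{\mathfrak s_d}$ for sufficiently divisible $d>0$.*

**(b) Flattening.** *Let $d\ge0$, and let $W\subset\mathfrak s_d$ be coherent with $\mathcal S_W\ne\emptyset$. There is a coherent homogeneous submodule $V\subset\mathfrak s$, given by formula (5.1), such that for all $m\gg0$ the stack*
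$$\mathcal S'=\operatorname{Bl}^+_{\mathcal J(V^m)}\mathcal S$$
*has flat relative inertia $\mathcal I'$. The complement of the exceptional divisor in $\mathcal S'$ maps isomorphically onto $\mathcal S_W$.*

**(c) Moduli.** *The rigidification of $\mathcal S'$ by $\mathcal I'$ is affine and of finite type over the new centre $\mathcal Z'$, which is projective over $\mathcal Z$. Its non-split part has a tame relative moduli space $M$ over $\mathcal Z^{\rm rig}$, which becomes projective on the smooth cover $\mathcal Z\to\mathcal Z^{\rm rig}$. If $W=\mathfrak s_d$ as in (a), then the rigidification of $\mathcal S^s$ has a tame relative moduli space, which is a dense open part of $M$.*

**(d) Optimality.** *Let $\mathcal S_0=\mathcal S$ and $\mathcal S_{i+1}=\operatorname{Bl}^+_{\mathcal J_i}\mathcal S_i$, for arbitrary nonzero ideals $\mathcal J_i$. Suppose that $\mathcal S_r$ has flat relative inertia. Then every point of $\mathcal S_r$ lying over none of the $V(\mathcal J_i)$ maps into $\mathcal S^{\rm st}$.*

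If $\mathcal I$ is flat, we may take $W=\mathcal O_{\mathcal Z}$. Nothing is then blown up, and (c) is Modin's theorem. Modin also allows non-Noetherian stacks, which we do not treat.

**Theorem 2.** *Suppose that $\mathcal S$ is smooth, connected and of finite type over a field of characteristic zero. Then there is a finite sequence $\mathcal S_{i+1}=\operatorname{Bl}^+_{\mathcal J_i}\mathcal S_i$ of blow-ups along smooth closed substacks such that $\mathcal S_r$ is smooth, is birational to $\mathcal S$, and has flat relative inertia.*

For the last theorem, let $k$ be a Noetherian ring. Let $G=U\rtimes G_0$, with $U$ and $G_0$ smooth and affine over $k$. Let $\lambda:\mathbb G_m\to G_0$ be a central cocharacter whose conjugation action contracts $U$ to the identity, and put $\hat U=U\rtimes_\lambda\mathbb G_m$.

Let $G$ act on an integral projective $k$-scheme $X$ with an ample linearization $\mathcal O_X(1)$. Let $w$ be the least weight of $\mathcal O_X(1)$ at a $\lambda$-fixed point, with the sign convention of §4. Let $Z_{\min}$ be the fixed locus of weight $w$, and $X_{\min}$ its attractor.

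**Theorem 3.**

**(a)** *There are a $G$-equivariant birational blow-up $\tilde X\to X$ and an ample linearization on $\tilde X$ such that the $U$-stabilizer is flat over $\tilde X_{\min}$. The open subscheme $\tilde X_{\min}\setminus U\tilde Z_{\min}$ has a geometric $\hat U$-quotient $M$, projective over $k$. If $UZ_{\min}$ is not dense in $X$, we can arrange that the blow-up is an isomorphism over the dense open set $X^s$ of non-split stable points, and that $X^s/\hat U$ is a dense open subscheme of $M$.*

**(b)** *Suppose that the $U$-stabilizer is flat over $X_{\min}$, as it is after (a), and that $M=(X_{\min}\setminus UZ_{\min})/\hat U$ is nonempty. For every sufficiently small rational $\delta>0$, the algebra*
$$D_\delta=\bigoplus_{n\ge0,\ n\delta\in\mathbb Z}H^0(X,\mathcal O_X(n))^U_{\,n(w+\delta)}$$
*of twisted $\hat U$-invariants is finitely generated over $k$, and $M=\operatorname{Proj}D_\delta$.*

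Part (b) is known over algebraically closed fields of characteristic zero under the stabilizer hypotheses of [BDHK1, BDHK2]. It answers the question in [M, Remark 5.7] for integral $X$, with "well adapted" understood as in [BDHK2].

**Method.** Inertia does not commute with blowing up, so flattening it as a morphism is not enough. Doing so only gives a flat subgroup $H$ of the new inertia. We remove the rest by adjoining the values of an equivariant linear retraction, defined on functions on the groupoid modulo $H$ (Proposition 5.1). This involves local choices. The intrinsic ideals $\mathcal J(V^m)$ eventually absorb all such choices (Lemma 4.3).

## 2. Cones and charts

A *cone* over a Noetherian affine scheme $T$ is a scheme $\operatorname{Spec}A$, where $A=\bigoplus_{j\ge0}A_j$ is finitely generated over $A_0=\mathcal O(T)$. Its *vertex* is $V(A_{>0})\cong T$. Morphisms of cones are equivariant $T$-morphisms.

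For an algebraic space $Y$ with a $\mathbb G_m$-action, let $Y^0$ be the fixed locus and $Y^+=\operatorname{Map}^{\mathbb G_m}(\mathbb A^1,Y)$. We use two known results.

**(BB)** *If $Y$ is quasi-separated and locally of finite type over a Noetherian scheme, then $Y^0\subset Y$ is closed, and $Y^+\to Y^0$ is affine and of finite type.* This is due to Drinfeld, Richarz and Alper–Hall–Rydh; see [M, Theorem 2.3]. Rescaling $\mathbb A^1$ makes each pullback of $Y^+$ to a Noetherian affine scheme over $Y^0$ a cone.

**(HL)** *There is a family of smooth morphisms $[Y/\mathbb G_m]\to\mathcal X$, with $Y$ affine, such that the induced maps $Y^0\to\operatorname{Grad}(\mathcal X)$ are jointly surjective.* This is [HL, Lemma 4.4.6], with the torus there restricted along its cocharacters; see [D, Lemma 3.3]. The latter assumes an excellent base. Noetherian approximation removes that assumption, because affineness of stabilizers descends [HR, Theorem 2.8] and Grad commutes with base change.

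**Lemma 2.1.** *Let $Q\rightrightarrows P$ be a flat equivalence relation in the category of cones over $T$. Then the fppf quotient $Y=P/Q$ is a cone over $T$.*

*Proof.* By Artin's theorem [St, 04S6], $Y$ is an algebraic space. It is quasi-separated and of finite type over $T$. The action of the monoid $\mathbb A^1$ descends to $Y$, and $0$ acts through a section $T\to Y$. The action therefore defines a map $Y\to Y^+\times_{Y^0}T$, and evaluation at $1$ is a left inverse.

By (BB), $Y$ is thus a retract of an affine scheme. It is the equalizer of an idempotent and the identity, so it is affine. The $\mathbb A^1$-action supplies the grading. ∎

Let $\mathcal Z$ be any Noetherian stack with a homomorphism $\lambda$ from $\mathbb G_{m,\mathcal Z}$ to its inertia. Every $T\to\mathcal Z$ extends through $\lambda$ to $T\times B\mathbb G_m\to\mathcal Z$. Given $\pi:\mathcal S\to\mathcal Z$, let $\mathcal S_T$ and $\hat{\mathcal S}_T$ be the pullbacks to $T$ and to $T\times B\mathbb G_m$.

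**Definition 2.2.** A *chart* consists of a smooth map $T\to\mathcal Z$ with $T$ affine, a cone $X$ over $T$, and a smooth surjection $[X/\mathbb G_m]\to\hat{\mathcal S}_T$ over $T\times B\mathbb G_m$, such that $R=X\times_{\mathcal S_T}X$ is also a cone over $T$. We call $\pi$ a *contraction* if the bases $T$ of its charts cover $\mathcal Z$.

Charts pull back along smooth maps $T'\to T$ of affine schemes.

**Proposition 2.3.** *The morphism $\pi$ of §1.1 is a contraction. It has charts in which the image of the vertex consists exactly of the split filtrations.*

*Proof.* Take $[Y/\mathbb G_m]\to\mathcal X$ as in (HL). The stacks $[Y^+/\mathbb G_m]$ and $Y^0\times B\mathbb G_m$ are the parts of Filt and Grad of $[Y/\mathbb G_m]$ belonging to the identity cocharacter. Functoriality gives a morphism
$$[Y^+/\mathbb G_m]\to\operatorname{Filt}(\mathcal X)\times_{\operatorname{Grad}(\mathcal X)}(Y^0\times B\mathbb G_m),$$
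where $B\mathbb G_m$ maps through $\lambda$. Let $p:Y^+\to\operatorname{Filt}(\mathcal X)\times_{\operatorname{Grad}(\mathcal X)}Y^0$ be its pullback to $Y^0$. On the vertex, $p$ is the section given by split filtrations.

*Smoothness.* The morphism $g:[Y/\mathbb G_m]\to\mathcal X\times B\mathbb G_m$ is smooth and representable. For a ring $K$, lifting a $K$-point of $\operatorname{Filt}(\mathcal X)$ to $Y^+$ means lifting $\Theta_K\to\mathcal X\times B\mathbb G_m$ along $g$. The same holds for Grad, $Y^0$ and $B\mathbb G_{m,K}$.

Such lifts extend from any closed substack defined by a square-zero ideal. Indeed, the obstruction lies in $H^1$ of a quasi-coherent sheaf, and this vanishes on $\Theta_K$ and on $B\mathbb G_{m,K}$. Let $N\subset K$ be a square-zero ideal. The closed substack $B\mathbb G_{m,K/N}\subset B\mathbb G_{m,K}$ shows that $Y^0\to\operatorname{Grad}(\mathcal X)$ is smooth. The closed substack $\Theta_{K/N}\cup B\mathbb G_{m,K}\subset\Theta_K$ shows that $p$ is smooth.

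*Surjectivity.* Rescaling the coordinate of Θ gives compatible $\mathbb A^1$-actions on the source and target of $p$, and $0$ sends every filtration to a split one [M, §4.1]. The image of $p$ is open, is stable under rescaling, and contains the split filtrations. It is therefore everything.

*The groupoid.* Give $Q=Y\times_{\mathcal X}Y$ the diagonal action. Then $Q^+=Y^+\times_{\operatorname{Filt}(\mathcal X)}Y^+$ and $Q^0=Y^0\times_{\operatorname{Grad}(\mathcal X)}Y^0$. So the fibre product of $p$ with itself is $Q^+\times_{Q^0}Y^0$, formed along the diagonal. It is a cone by (BB).

Now restrict to $\mathcal Z$ and cover $Y^0\times_{\operatorname{Grad}(\mathcal X)}\mathcal Z$ by affine opens. ∎

In §§3–5, $\pi$ is an arbitrary contraction. We call the points in the image of a vertex *split*.

## 3. Weights and the stable locus

Let $s,t:R=\operatorname{Spec}\Gamma\rightrightarrows X=\operatorname{Spec}A$ be a flat groupoid in cones over $T$, for example a chart. Let $\varepsilon:\Gamma\to A$ be the counit.

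An *equivariant module* is a graded $A$-module $E$ with a graded descent datum $s^*E\cong t^*E$. In a chart, these are the quasi-coherent sheaves on $\hat{\mathcal S}_T$, and $\pi_*$ takes $E$ to its graded module of invariants $E^R$. Taking invariants commutes with inverting a homogeneous invariant.

Put $C=A^R$. The stabilizer is the closed subscheme $I=\operatorname{Spec}\Sigma\subset R$, where
$$\Sigma=\Gamma/(s(a)-t(a):a\in A).$$

We use graded Nakayama's lemma in two forms. A graded module $E$ that is bounded below and satisfies $E=A_{>0}E$ is zero. If its graded pieces are finite over $A_0$, it suffices that $E\otimes_A\kappa(z)=0$ at all points $z$ of the vertex.

**Lemma 3.1.** *Let $E$ be an equivariant module.*

1. *The submodule $F_nE=A\cdot E_{\le n}$ is equivariant.*
2. *If $E_j=0$ for $j<d$, then $E_d\subset E^R$.*

*Proof.* Since $\Gamma$ is non-negatively graded, $s^*F_nE$ is the submodule of $s^*E$ generated in degrees $\le n$. The same holds for $t$. The descent datum is graded, so (1) follows.

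In (2), $\varepsilon$ identifies both $(s^*E)_d$ and $(t^*E)_d$ with $E_d$. The descent datum pulls back to the identity under $\varepsilon$. ∎

Thus, if $E$ is bounded below, $E$ and $E^R$ have the same lowest degree. In particular, $F_n\Sigma$ is the smallest equivariant submodule whose quotient has no invariants of degree $\le n$.

This description does not depend on the chart over $T$, and the formula $A\cdot\Sigma_{\le n}$ commutes with flat base change in $T$. So the $F_n\Sigma$ descend to the subsheaves of §1.2. They are coherent. The Rees algebra $\bigoplus_nF_n\Sigma$ and its quotient $\operatorname{gr}_F\Sigma$ are finitely generated, since $\Sigma$ has finitely many homogeneous generators in each chart.

**Lemma 3.2.** *For $W\subset\mathcal C_d$, the ideal $\mathcal J(W)$ exists. In a chart, it is the largest equivariant ideal $J(W)$ contained in $N=W\oplus A_{>d}$.*

*Proof.* The subgroup $N$ is an ideal of $A$. Put
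$$J=\{a\in A:t(a)\in s(N)\Gamma\}.$$
By flat base change, $J$ defines the scheme-theoretic image of $[V(N)/\mathbb G_m]\to\hat{\mathcal S}_T$. So $J$ is equivariant. Applying $\varepsilon$ gives $J\subset N$.

An equivariant ideal $J'\subset N$ satisfies $t(J')\Gamma=s(J')\Gamma$, so $J'\subset J$. In particular $WA\subset J$, and $J_d=W$.

By Lemma 3.1, this maximality property does not depend on the chart over $T$. The formula for $J$ commutes with flat base change in $T$. Hence these ideals descend to $\mathcal S$. ∎

Part (2) of the next lemma is essentially Modin's theorem, and we use his method of rigidifying and applying (BB).

**Lemma 3.3.**

1. *Let $H\subset I$ be a closed subgroup, flat over $X$, whose ideal is equivariant. Then $\bar R=R/H\rightrightarrows X$ is a flat groupoid in cones.*
2. *If $I$ is flat over $X$, then $\operatorname{Spec}C$ is a cone, $[X/R]\to\operatorname{Spec}C$ is a gerbe, and $\operatorname{gr}_F\Sigma$ is flat.*

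*Proof.* (1) Apply Lemma 2.1 to $R\times_{s,X}H\rightrightarrows R$. Equivariance of the ideal says that $H$ is homogeneous and stable under conjugation, so the groupoid structure descends. The maps $\bar R\to X$ are flat because $R\to\bar R$ is faithfully flat.

(2) Take $H=I$. Then $\bar R$ is a flat equivalence relation, so $Y=X/\bar R$ is a cone. As $Y$ is the quotient sheaf of $R\rightrightarrows X$, the stack $[X/R]$ is a gerbe over $Y$, and $\mathcal O(Y)=C$.

The graded pieces of $\bar\Sigma=\Sigma/A_{>0}\Sigma$ are finite and flat over $A_0$, hence projective. Lifting them gives a graded map $A\otimes_{A_0}\bar\Sigma\to\Sigma$. It is surjective by Nakayama, and injective by flatness of $\Sigma$ and Nakayama. Hence $\operatorname{gr}_n\Sigma\cong A\otimes_{A_0}\bar\Sigma_n$. ∎

Both conditions defining the stable locus are smooth-local on $\operatorname{Spec}_{\mathcal Z}\mathcal C$. So $\mathfrak s$ can be computed in charts. A homogeneous $f\in C$ lies in $\mathfrak s$ if and only if
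$$[X_f/R_f]\text{ is a gerbe over an affine scheme, and }(\operatorname{gr}_F\Sigma)_f\text{ is flat over }A_f .$$
The affine scheme is necessarily $\operatorname{Spec}C_f$. We call such an $f$ *stable*. By Lemma 3.3, flat inertia implies $\mathcal S^{\rm st}=\mathcal S$.

**Proof of Theorem 1(a).** Suppose that $\mathcal S$ is reduced. In a chart, let $X'\subset X$ be a nonempty open subset invariant under $R$ and $\mathbb G_m$. We find a stable $f$ with $\emptyset\ne X_f\subset X'$.

By generic flatness, we may shrink $X'$, keeping it invariant, so that $\operatorname{gr}_F\Sigma$ is flat on $X'$. Then $\Sigma$ is flat on $X'$, so $[X'/R]$ is a gerbe over an algebraic space $Y$ [St, 06QJ]. This space is reduced, quasi-separated and of finite type over $T$, and it carries a $\mathbb G_m$-action.

After shrinking again, $[Y/\mathbb G_m]$ is a gerbe over an integral affine scheme $Y_1$ [St, 06RC, 06NH]. The geometric generic fibre of $Y\to Y_1$ is a quotient of $\mathbb G_m$, so it is affine. By spreading out and shrinking $Y_1$, we may assume that $Y$ is affine.

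The radical ideal of $X\setminus X'$ is nonzero. It is equivariant because $R$ and $\mathbb G_m$ are smooth. Take a nonzero element $f$ of its lowest degree. By Lemma 3.1, $f$ is invariant. As $X$ is reduced, $X_f\neq\emptyset$. Finally, $[X_f/R_f]$ is a gerbe over the affine scheme $Y_f$. This proves density.

Now let $\mathcal S$ be arbitrary. Invariants of positive degree vanish on the vertex. Conversely, suppose that they all vanish at a stable point $x$. Then $x$ has the same image in $\operatorname{Spec}C$ as a point of the vertex. A gerbe is injective on points, so $x$ is split.

In each chart, $\mathcal S^s$ is the union of the $X_f$ with $f$ stable of positive degree, because $\mathfrak s$ is an ideal. Finitely many charts and finitely many $f$ suffice. Take $d$ to be a common multiple of their degrees. ∎

## 4. Models and blow-ups

Fix a chart and a homogeneous invariant $f$. A *model* is a finitely generated equivariant $A$-subalgebra $B\subset A_f$ with $B_{<0}=0$.

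We have $B_f=A_f$, and $B_0$ consists of invariants by Lemma 3.1. Thus
$$R_B=\operatorname{Spec}(\Gamma\otimes_{s,A}B)\rightrightarrows\operatorname{Spec}B$$
is a smooth groupoid in cones over $\operatorname{Spec}B_0$. Its stabilizer $I_B=\operatorname{Spec}\Sigma_B$ is a closed subgroup of the pullback of $I$, and the two agree over $X_f$. Since $B_{<0}=0$, the module $F_n\Sigma_B$ is the image of $B\otimes_AF_n\Sigma$. Therefore
$$(F_n\Sigma_B)_f=(F_n\Sigma)_f.\tag{4.1}$$

**Lemma 4.1.** *If $B\subset B'\subset A_f$ are models and $I_B$ is flat over $B$, then $I_{B'}$ is flat over $B'$.*

*Proof.* The scheme $I_B\otimes_BB'$ is flat over $B'$, so $f$ is a nonzerodivisor on it. Its closed subscheme $I_{B'}$ agrees with it where $f$ is invertible. Hence the two are equal. ∎

We grade functions by $a(\tau x)=\tau^{\deg a}a(x)$. We grade sections of a linearized line bundle by regarding them as functions on the dual bundle. The *weight* at a fixed point is the degree of the fibre, so it equals the degree of any homogeneous section not vanishing there.

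Suppose that a geometric point $x$ has a limit $x_0=\lim_{\tau\to0}\tau x$, and that a homogeneous section $\xi$ does not vanish at $x$. Along the orbit map from $\mathbb A^1$, the section $\xi$ pulls back to a power of $\tau$ times a homogeneous generator. Hence
$$\deg\xi\ge\operatorname{wt}(x_0),\quad\text{with equality if and only if }\xi(x_0)\ne0.\tag{4.2}$$

**Lemma 4.2.** *Let $\mathcal J$ have order $d$ and leading part $W$. Put $\mathcal S'=\operatorname{Bl}^+_{\mathcal J}\mathcal S$ and $\mathcal Z'=\operatorname{Proj}_{\mathcal Z}\bigoplus W^n$.*

1. *The morphism $\mathcal S'\to\mathcal Z'$ is a contraction, with charts given by the models $A[J/f]$ for $f\in W$. The complement of the exceptional divisor in $\mathcal S'$ is $\mathcal S_W$.*
2. *In a chart, the exceptional ideal has weight $\ge d$ at every fixed point of $\operatorname{Bl}_JX$. A point lies over $\mathcal S'$ if and only if its limit has weight $d$.*

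*Proof.* (1) The morphism is induced by $\pi^*\bigoplus W^n\to\bigoplus\mathcal J^n$. In a chart, $J_{<d}=0$ and $J_d=W$. So for $f\in W$, the affine blow-up algebra $A[J/f]\subset A_f$ is a model with degree-zero part $A_0[W/f]$.

This last ring is the coordinate ring of $D_+(f)\subset\mathcal Z'_T$, and $\operatorname{Spec}A[J/f]$ is the preimage of $D_+(f)$. The group $\mathbb G_m$ acts trivially on $\mathcal Z'_T$, so $\lambda$ lifts to $\mathcal Z'$, and these models are charts. On each of them the exceptional divisor is $V(f)$, with complement $X_f$.

(2) Limits exist because $\operatorname{Bl}_JX$ is proper over a cone. The exceptional ideal is generated by homogeneous sections from $J$, and these have degree $\ge d$. So its weight at a fixed point $x_0$ is at least $d$, with equality exactly when some $f\in W$ generates it at $x_0$. By (4.2), and since non-vanishing loci of homogeneous sections are open and invariant, such an $f$ generates at $x$ if and only if it generates at the limit of $x$. ∎

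Since $\mathcal Z'\to\mathcal Z$ is representable, the inertia of $\mathcal S'$ relative to $\mathcal Z'$ equals its inertia relative to $\mathcal Z$.

**Lemma 4.3.** *Let $V\subset C_e$ be an $A_0$-submodule and let $f\in V$. Let $B\subset A_f$ be a model with $B_0\subset A_0[V/f]$. Then*
$$B\subset A[J(V^m)/f^m]\qquad\text{for all }m\gg0 .$$

*Proof.* A quasi-coherent sheaf on a Noetherian stack is the union of its coherent subsheaves [LMB, 15.4]. So $B$ is generated as an $A$-algebra by a finite equivariant $A$-submodule $E$.

The inclusion of $E$ is an invariant element of degree zero in $\operatorname{Hom}_A(E,A_f)=\operatorname{Hom}_A(E,A)_f$. It therefore equals $\psi/f^m$, for an $R$-equivariant map $\psi:E\to A$ of degree $me$. We may replace $(\psi,m)$ by $(f\psi,m+1)$.

The module $E_0$ is finite over $A_0$ and lies in $\bigcup_jV^j/f^j$. So for all large $m$ we have $\psi(E_0)\subset V^m$. Then $\psi(E)$ is an equivariant ideal contained in $V^m\oplus A_{>me}$. By Lemma 3.2, $\psi(E)\subset J(V^m)$. ∎

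## 5. Flattening the inertia

For a model $B\subset A_f$, let $H_B\subset I_B$ be the scheme-theoretic closure of $I|_{X_f}$.

**Proposition 5.1.** *Let $f$ be stable, and let $B\subset A_f$ be a model such that $H_B$ is flat over $B$. Then there is a model $B'\supset B$ with $B'_0=B_0$ such that $I_{B'}$ is flat over $B'$.*

*Proof.* Write $H=H_B$. Its ideal is the $f$-power torsion of $\Sigma_B$, which is equivariant. By flatness, $f$ is a nonzerodivisor on $H\times_BH$. So the group operations preserve $H$, because they do so after inverting $f$.

By Lemma 3.3, $\bar R=R_B/H=\operatorname{Spec}\bar\Gamma$ is a flat groupoid in cones over $\operatorname{Spec}B_0$. Regard $\bar\Gamma$ as a $B$-algebra through $s$. An arrow $g:x\to y$ identifies $s^{-1}(y)$ with $s^{-1}(x)$ by $h\mapsto hg$. This makes $\bar\Gamma$ an equivariant module for $\bar R$, and hence for $R_B$.

Choose $n$ such that $\bar\Gamma_{\le n}$ generates $\bar\Gamma$ as a ring, and put $E=F_n\bar\Gamma$. This is a finite equivariant $B$-module, with $E_0=B_0\cdot1$.

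*Step 1: there is an equivariant $B$-linear map $\phi:E\to A_f$ of degree zero with $\phi(1)=1$.*

Since $f$ is stable, $C_f\to A_f$ is faithfully flat and
$$\bar R_f=X_f\times_{\operatorname{Spec}C_f}X_f .$$
By descent, $E_f=A_f\otimes_{C_f}N$ for a finitely presented graded $C_f$-module $N$, with $1\in N_0$. Consider evaluation at $1$:
$$\operatorname{Hom}_{C_f}(N,C_f)\longrightarrow C_f .$$
It becomes surjective after tensoring with $A_f$, because the counit $\varepsilon:E_f\to A_f$ is $A_f$-linear and sends $1$ to $1$. So it is surjective. Take the degree-zero component of a preimage of $1$, extend scalars to $A_f$, and restrict to $E$. This gives $\phi$.

*Step 2: the model.*

Put $B'=B[\phi(E)]$. Since $E_{<0}=0$ and $\phi(E_0)=B_0$, this is a model with $B'_0=B_0$.

Let $H'=H\otimes_BB'$. It is flat over $B'$ and agrees with $I_{B'}$ after inverting $f$. Hence $H'\subset I_{B'}$ inside $I_B\otimes_BB'$. We show that they are equal.

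*Step 3: equality along the vertex.*

Let $z$ be a point of the common vertex $\operatorname{Spec}B_0$. The equivariant map $E\otimes_BB'\to B'$ induces a linear form
$$\phi_z:E\otimes_B\kappa(z)\to\kappa(z),$$
which is invariant under the group scheme $(I_{B'})_z$. It kills all positive degrees and sends $1$ to $1$. Evaluation at the identity arrow $1_z$ has the same two properties. So $\phi_z$ is evaluation at $1_z$.

Let $g$ be a point of $(I_{B'})_z$ with values in any $\kappa(z)$-algebra, and let $\bar g$ be its image in $\bar R$. It acts by $(g\gamma)(h)=\gamma(h\bar g)$. For every $\gamma\in E$,
$$\gamma(\bar g)=(g\gamma)(1_z)=\phi_z(g\gamma)=\phi_z(\gamma)=\gamma(1_z).$$
As $E$ generates $\bar\Gamma$, we get $\bar g=1_z$, that is, $g\in H'_z$. So $(I_{B'})_z=H'_z$ as schemes.

*Step 4: equality everywhere.*

Let $\mathfrak h\subset\Sigma_{B'}$ be the ideal of $H'$. Since $H'$ is flat, Step 3 gives $\mathfrak h\otimes_{B'}\kappa(z)=0$ for all $z$ in the vertex. The module $\mathfrak h$ is non-negatively graded, with pieces finite over $B_0$. By Nakayama, $\mathfrak h=0$. ∎

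### The module $V$

Let $W\subset\mathfrak s_d$ be as in Theorem 1(b). Each $\operatorname{gr}_j\Sigma$ is locally free on $\mathcal S_W$. As $\mathcal S_W$ has finitely many connected components, it splits into finitely many open and closed parts $\mathcal U_\alpha$ according to the sequence of ranks $r_{\alpha,j}=\operatorname{rk}\operatorname{gr}_j\Sigma$.

For an integer $n>0$, put
$$r_\alpha=\sum_{j\le n}r_{\alpha,j},\qquad e_\alpha=\sum_{j\le n}j\,r_{\alpha,j}.$$
Let $\mathcal L_\alpha$ be the quotient of $\bigwedge^{r_\alpha}F_n\Sigma$ by the sections vanishing on $\mathcal U_\alpha$. It is coherent, invertible on $\mathcal U_\alpha$, and zero on the other $\mathcal U_\beta$. Put $\mathcal L_\alpha^\vee=\mathcal Hom(\mathcal L_\alpha,\mathcal O_{\mathcal S})$. For an integer $q>0$, use the evaluation pairing to define
$$V=\sum_\alpha W\cdot\big\langle(\pi_*\mathcal L_\alpha^\vee)_{qd-e_\alpha},\ (\pi_*\mathcal L_\alpha)_{e_\alpha}\big\rangle\ \subset\ \mathfrak s_{(q+1)d}.\tag{5.1}$$
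This depends only on $W$, $n$ and $q$.

Fix finitely many charts whose bases cover $\mathcal Z$. In each of them, $V$ is generated by finitely many elements
$$f=w\,\nu(\ell),\qquad w\in W,\quad \nu\in(L_\alpha^\vee)^R_{qd-e_\alpha},\quad\ell\in(L_\alpha)^R_{e_\alpha}.\tag{5.2}$$

**Proposition 5.2.** *Take $n$ sufficiently divisible, and then $q$ sufficiently large. Then $\mathcal S_V=\mathcal S_W$. Moreover, for each $f$ as in (5.2), there is a model $B\subset A_f$ with $B_0\subset A_0[V/f]$ such that $H_B$ is flat.*

*Proof.* Work in one of the charts, and let $X_\alpha$ be the preimage of $\mathcal U_\alpha$. When $\alpha$ is fixed, we write $L,r,r_j,e$ without it.

*Step 1: $L_{<e}=0$, and $L_e$ generates $L$ on $X_\alpha$.*

Let $c_1\le\dots\le c_r$ be the sequence in which each $j\le n$ occurs $r_j$ times, so that $e=\sum c_i$. The module $L$ is generated by wedges $x_1\wedge\dots\wedge x_r$ of homogeneous elements of degrees $d_1\le\dots\le d_r\le n$.

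Suppose that $d_i<c_i$ for some $i$. Then $x_1,\dots,x_i$ lie in $F_{c_i-1}\Sigma$, which is locally free of rank less than $i$ on $X_\alpha$. So the wedge is zero in $L$. This proves $L_{<e}=0$.

At a point of $X_\alpha$, choose for each $j\le n$ elements of $\Sigma_j$ giving a basis of the fibre of $\operatorname{gr}_j\Sigma$. Their wedge has degree $e$ and generates $L$ at that point. Note also that $L_e\subset L^R$, by Lemma 3.1.

*Step 2: $\mathcal S_V=\mathcal S_W$ for large $q$.*

The inclusion $\mathcal S_V\subset\mathcal S_W$ is clear. Let $w$ be one of finitely many generators of $W$, and let the elements $\ell_{\alpha i}$ generate $(L_\alpha)_{e_\alpha}$.

By Step 1, the locally free module $(L_\alpha)_w$ is generated by these invariant sections. So inertia acts trivially on it. It therefore descends along the gerbe to a finite projective $C_w$-module of rank at most one, generated by the $\ell_{\alpha i}$.

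The dual basis lemma gives invariant elements $\nu_{\alpha i}\in(L_\alpha^\vee)_w$ such that $\sum_i\nu_{\alpha i}(\ell_{\alpha i})$ is the idempotent of $X_w\cap X_\alpha$. This idempotent has degree zero, so we may take each $\nu_{\alpha i}$ homogeneous of degree $-e_\alpha$. Then
$$\sum_{\alpha,i}\nu_{\alpha i}(\ell_{\alpha i})=1\quad\text{in }A_w .$$
For all large $q$, each $w^q\nu_{\alpha i}$ comes from $(L_\alpha^\vee)^R_{qd-e_\alpha}$. So $w^{q+1}$ lies in the image of $V$ in $A_w$, as required.

*Step 3: the model.*

Let $f=w\nu(\ell)$. Then $X_f\subset X_\alpha$, and $\ell$ generates $L_f$. The map
$$L\to A_f,\qquad y\mapsto y/\ell=w\nu(y)/f,$$
is $R$-equivariant of degree $-e$. It sends $L_e$ into $V/f$. By Step 1, $B=A[L/\ell]$ is a model with $B_0\subset A_0[V/f]$.

*Step 4: $H_B$ is flat.*

This is the classical flattening by the Hilbert scheme; compare [RG, §5]. The scheme $P=\operatorname{Proj}_A\bigoplus_jF_j\Sigma$ contains $I$ as the open set where $1\in F_1\Sigma$ does not vanish. Choose $n_0$ such that the $n_0$-th Veronese subalgebra is generated in degree one. Generators of $F_{n_0}\Sigma$ then embed $P$ in some $\mathbb P^N_A$.

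Over $X_\alpha$, the scheme $P$ is flat with constant Hilbert polynomial. So it defines a map from $X_\alpha$ to the corresponding Hilbert scheme $\operatorname{Hilb}$ of $\mathbb P^N_{\mathbb Z}$.

Take $n=cn_0$ with $c\gg0$. Then $F_n\Sigma=H^0(P,\mathcal O(c))$, and Grothendieck's construction gives a closed immersion
$$\operatorname{Hilb}\hookrightarrow\mathbb P\big(\textstyle\bigwedge^r\operatorname{Sym}^c\mathbb Z^{N+1}\big).$$
The map from $X_\alpha$ to this projective space is given by the surjection $\bigwedge^r\operatorname{Sym}^cA^{N+1}\to L$. These requirements on $n$ involve only the finitely many charts and indices $\alpha$. They do not involve $q$ or $f$.

On $X_f$, this map has homogeneous coordinates $y_i/\ell$, where the $y_i$ generate $L$. These coordinates lie in $B$ and generate its unit ideal. So the map extends to $\operatorname{Spec}B$. Since $B\subset A_f$, the extension factors through the closed subscheme $\operatorname{Hilb}$.

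We obtain a flat closed subscheme of $\mathbb P^N_B$ extending $P|_{X_f}$. By flatness, it is the scheme-theoretic closure of $P|_{X_f}$. Its intersection with the open subscheme $I\otimes_AB$ of $P\otimes_AB$ is $H_B$, which is therefore flat. ∎

**Proof of Theorem 1(b).** Take $V$ as in Proposition 5.2. Consider one of the finitely many generators $f$ in one of the finitely many charts.

Propositions 5.2 and 5.1 give a model $B'\subset A_f$ with flat stabilizer and $B'_0\subset A_0[V/f]$. By Lemma 4.3, $B'\subset A[J(V^m)/f^m]$ for all large $m$. By Lemma 4.1, the model $A[J(V^m)/f^m]$ has flat stabilizer.

The ideal $\mathcal J(V^m)$ has leading part $V^m$, and the sets $D_+(f^m)$ cover $\operatorname{Proj}\bigoplus_jV^{mj}$. By Lemma 4.2, these models are charts covering $\mathcal S'$. So $\mathcal I'$ is flat. The complement of the exceptional divisor is $\mathcal S_{V^m}=\mathcal S_W$. ∎

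## 6. Moduli, optimality and smooth blow-ups

**Proof of Theorem 1(c).** Let $\mathcal C'$ be the pushforward of $\mathcal O_{\mathcal S'}$ to $\mathcal Z'$. By Lemma 3.3, $\mathcal C'$ is finitely generated, and the rigidification of $\mathcal S'$ is $\operatorname{Spec}_{\mathcal Z'}\mathcal C'$. Its non-split part is the complement of the vertex.

We finish as in [M]. The non-split part maps to $P=\operatorname{Proj}_{\mathcal Z'}\mathcal C'$, which is projective over $\mathcal Z'$ and hence over $\mathcal Z$. The image $\mathcal G$ of $\lambda$ acts trivially on each $P_T$. So $P$ descends along the $\mathcal G$-gerbe $\mathcal Z\to\mathcal Z^{\rm rig}$ to a representable morphism $M\to\mathcal Z^{\rm rig}$.

After pullback along $T\to\mathcal Z\to\mathcal Z^{\rm rig}$, the map from the non-split part to $M$ becomes
$$[(\operatorname{Spec}\mathcal C'_T\setminus\text{vertex})/\mathcal G]\longrightarrow\operatorname{Proj}\mathcal C'_T .$$
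Where $\mathcal G$ is trivial, both sides are empty. Where $\mathcal G\cong\mathbb G_m$, this is the usual tame moduli space of a stacky Proj.

If $d>0$, then $\mathcal S_W$ lies in the non-split part of $\mathcal S'$, because $W$ pulls back to invariants of positive degree. It is dense there, being the complement of a Cartier divisor. Gerbes and tame moduli maps are homeomorphisms and restrict to open subsets. So the image of $\mathcal S_W$ is dense and open in $M$, and it is the moduli space of the rigidification of $\mathcal S_W$. ∎

**Proof of Theorem 1(d).** By Lemma 3.3, every point of $\mathcal S_r$ is stable. By induction, it suffices to show that a stable point $x$ of $\operatorname{Bl}^+_{\mathcal J}\mathcal S$ outside the exceptional divisor maps to $\mathcal S^{\rm st}$.

Lift $x$ to a chart $B=A[J/f]$. Then $f(x)\ne0$, and some stable invariant $g\in B$ has $g(x)\ne0$. Write $g=h/f^j$ with $h\in C$ homogeneous. Then $A_{fh}=B_{fg}$. The two groupoids agree on this open set, and by (4.1) so do the filtered algebras $\Sigma$ and $\Sigma_B$. As $fg$ is stable for $B$, the element $fh$ is stable for $A$. It does not vanish at the image of $x$. ∎

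**Proof of Theorem 2.** By Theorem 1(a), some $W=\mathfrak s_d$ has $\mathcal S_W\ne\emptyset$. So Theorem 1(b) gives a nonzero ideal $\mathcal J$ such that $\mathcal S'=\operatorname{Bl}^+_{\mathcal J}\mathcal S$ has flat inertia. Let $e$ be its order and $W'$ its leading part.

In characteristic zero, a nonzero ideal on a smooth variety becomes invertible after a sequence of blow-ups with smooth centres, functorially for smooth morphisms [K, Chapter 3]. By functoriality this applies to $\mathcal J$, and gives a sequence $\mathcal X_r\to\dots\to\mathcal X_0=\mathcal S$. Define $\mathcal S_{i+1}$ to be $\operatorname{Bl}^+$ of $\mathcal S_i$ along the restriction of the $i$-th centre. Inductively, $\mathcal S_i$ is a nonempty open substack of the smooth irreducible stack $\mathcal X_i$.

Let $B$ be a chart of $\mathcal S_r$ obtained from a chart $A$ by iterating Lemma 4.2. The invertible graded ideal $JB$ lives in degrees $\ge e$, and its degree-$e$ part is $W'B_0$. The restriction of this line bundle to the vertex lies locally in a single degree. By Nakayama, $JB$ is generated in its lowest degree, locally on $\operatorname{Spec}B_0$. That degree is $e$, because $\mathcal S_{W'}$ has dense preimage in $\mathcal S_r$. So $JB=W'B$.

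Hence $\mathcal S_r\to\operatorname{Bl}_{\mathcal J}\mathcal S$ factors through $\mathcal S'$. The map $\mathcal S_r\to\mathcal S'$ is representable, separated and birational. So the relative inertia of $\mathcal S_r$ is a closed subgroup of the pullback of $\mathcal I'$, and they agree over a dense open substack. That pullback is flat and $\mathcal S_r$ is reduced, so they are equal. ∎

## 7. Proof of Theorem 3

Let $D=\bigoplus_nH^0(X,\mathcal O_X(n))$, and let $D_{n,j}$ be the part of $H^0(X,\mathcal O_X(n))$ of degree $nw+j$. Since $X$ is reduced, (4.2) gives $D_{n,j}=0$ for $j<0$. By ampleness and (4.2), $X_{\min}$ is the union of the affine opens $X_\xi$ with $\xi\in D_{n,0}$ and $n>0$. Each $X_\xi$ is a cone over $Z_\xi=Z_{\min}\cap X_\xi$.

The coaction of $\mathcal O(U)$ is graded and $U$ is a cone over $k$, so $U$ fixes $D_{n,0}$. The group $G_0$ preserves $D_{n,0}$ because $\lambda$ is central. Therefore
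$$[X_{\min}/G]\to[Z_{\min}/G_0]$$
is a contraction, with charts $U\times X_\xi\rightrightarrows X_\xi$. Its relative inertia is the $U$-stabilizer, and its split locus is $UZ_{\min}$.

**(a)** By Theorem 1(a), the stable locus is dense. If $UZ_{\min}$ is not dense, then $X^s\ne\emptyset$, and we take $W=\mathfrak s_d$ with $d>0$ sufficiently divisible. Otherwise we take any $\mathfrak s_d$ with nonempty non-vanishing locus.

Theorem 1(b) gives a nonzero $G$-invariant ideal on $X_{\min}$. Extend it to $X$ by taking the scheme-theoretic closure of its zero scheme, which is invariant because $G$ is flat. Let $b:\tilde X\to X$ be the blow-up, with exceptional divisor $E$.

For $N\gg0$, the linearized bundle $b^*\mathcal O_X(N)(-E)$ is ample. The weights of $b^*\mathcal O_X(1)$ and $\mathcal O(-E)$ at fixed points take finitely many values. So for $N\gg0$, the least total weight occurs exactly at those fixed points over $Z_{\min}$ where the weight of $\mathcal O(-E)$ is least. By Lemma 4.2(2), $[\tilde X_{\min}/G]=\mathcal S'$.

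Thus the $U$-stabilizer is flat over $\tilde X_{\min}$. By Lemma 3.3, the fppf quotient $\tilde X_{\min}/U$ is the relative spectrum of a finitely generated graded algebra on $\tilde Z_{\min}$. The relative Proj of this algebra is the geometric quotient $M$. It is projective over $\tilde Z_{\min}$, and hence over $k$. The assertion about $X^s$ follows as in Theorem 1(c).

**(b)** The scheme $M$ is glued from the schemes $\operatorname{Proj}\mathcal O(X_\xi)^U$. So there are finitely many pairs
$$\xi_i\in D_{a_i,0},\qquad g_i\in D^U_{b_i,j_i},\qquad a_i,b_i,j_i>0\qquad(0\le i\le p)$$
such that the nonempty affine schemes $M_i=\operatorname{Spec}\mathcal O(X_{\xi_ig_i})^{\hat U}$ form an open cover of $M$, with preimages $X_{\xi_ig_i}$.

Let $\delta$ be rational with $0<\delta<\min_ij_i/b_i$. Suitable products of positive powers of $\xi_i$ and $g_i$ give elements $h_i\in D^U_{n,n\delta}$, with the same $n$ for all $i$. They define a morphism $\varphi:M\to\mathbb P^p_k$ under which the standard affine opens have preimages $M_i$. So $\varphi$ is affine and proper, hence finite.

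By Serre's theorem, $\bigoplus_{m\ge0}H^0(M,\varphi^*\mathcal O(m))$ is a finite module over $k[x_0,\dots,x_p]$. As $X$ is integral, restriction embeds the Veronese subalgebra $\bigoplus_mD^U_{mn,mn\delta}$ in this module. So that subalgebra is finite over $k[h_0,\dots,h_p]$.

Consider the sum of the pieces of $D_\delta$ in one residue class modulo $n$. If it contains a nonzero homogeneous element $y$, then multiplication by $y^{n-1}$ embeds it in the Veronese subalgebra. Hence all of $D_\delta$ is finite over $k[h_0,\dots,h_p]$.

In particular $D_\delta$ is finitely generated, and the sets $D_+(h_i)$ cover $\operatorname{Proj}D_\delta$. Finally, $(D_\delta)_{(h_i)}=\mathcal O(X_{h_i})^{\hat U}=\mathcal O(M_i)$, compatibly with gluing. So $\operatorname{Proj}D_\delta=M$. ∎

## 8. Two examples

Both examples are over $\mathbb C$. In each, the vertex is a single point fixed by $U$ and the generic stabilizer is smaller. So the hypotheses of [M], [CM] and [Q] fail.

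**A free point need not be stable.** Give $x,y,z$ degrees $1,2,3$, and let $\mathbb G_a$ act by
$$u\cdot(x,y,z)=(x,\ y+ux,\ z+2uy+u^2x).$$
The invariants are $\mathbb C[x,\Delta]$, where $\Delta=y^2-xz$. The action is free where $(x,y)\ne(0,0)$. But each fibre of $(x,\Delta)$ over $x=0$, $\Delta\ne0$ consists of two orbits. So the stable locus is $\{x\ne0\}$. By Theorem 1(d), no flattening sequence preserves the whole free locus.

For $W=\mathbb Cx$ we get $J(W)=(x,y,z)$. The action on $\operatorname{Spec}\mathbb C[x,y/x,z/x]$ is free, and $M=\operatorname{Proj}\mathbb C[x,\Delta/x^2]=\mathbb P(1,2)$.

**The condition on $\operatorname{gr}_F\Sigma$ is needed.** Give $a,b,y$ degrees $2,1,3$. Let $\mathbb G_a^2$, with coordinates $u,v$ of degrees $1,2$, act by $y\mapsto y+ua+vb$, fixing $a$ and $b$. Over $\{a\ne0\}$, the quotient stack by $\mathbb G_a^2$ is a gerbe over $\operatorname{Spec}\mathbb C[a^{\pm1},b]$. However, with $A=\mathbb C[a,b,y]$,
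$$\Sigma=A[u,v]/(au+bv),\qquad\operatorname{gr}_F\Sigma=A[u,v]/(bv).$$
So the stable locus is $\{b\ne0\}$. By Theorem 1(d), no flattening sequence preserves a point with $b=0$, although the stabilizer is flat wherever $a\neq0$.

## References

[BDHK1] G. Bérczi, B. Doran, T. Hawes, F. Kirwan, *Geometric invariant theory for graded unipotent groups and applications*, J. Topol. 11 (2018); arXiv:1601.00340.

[BDHK2] G. Bérczi, B. Doran, T. Hawes, F. Kirwan, *Projective completions of graded unipotent quotients*, arXiv:1607.04181.

[CM] G. Cooper, L. Modin, *Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups*, arXiv:2610.38837.

[D] P. Descombes, *Hyperbolic localization in Donaldson–Thomas theory*, arXiv:2506.22400.

[DK] B. Doran, F. Kirwan, *Towards non-reductive geometric invariant theory*, Pure Appl. Math. Q. 3 (2007).

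[HHJ] E. Hamilton, V. Hoskins, J. Jackson, *Relative geometric invariant theory: reductive and non-reductive*, arXiv:2609.05942.

[HJ] V. Hoskins, J. Jackson, *Quotients by parabolic groups and moduli spaces of unstable objects*, arXiv:2111.07429.

[HL] D. Halpern-Leistner, *On the structure of instability in moduli theory*, arXiv:1411.0627.

[HR] J. Hall, D. Rydh, *Algebraic groups and compact generation of their derived categories of representations*, arXiv:1405.1890.

[K] J. Kollár, *Lectures on Resolution of Singularities*, Princeton University Press, 2007.

[LMB] G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.

[M] L. Modin, *Moduli spaces for Θ-strata and non-reductive quotients*, arXiv:2505.22812.

[Q] Y. Qiao, *GIT for actions of graded unipotent groups on algebraic $\Bbbk$-schemes*, arXiv:2204.13884.

[RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971), first part.

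[St] The Stacks Project.
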